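\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ebr}{\operatorname{ebr}}

\title{A note on traces and projective $2$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We simplify the proofs of two characterizations of projective $2$-designs due to Iverson, King, and Mixon.
Their main theorem identifies the entanglement breaking rank of a depolarizing channel with the least size of a weighted complex projective $2$-design.
We obtain it by summing one identity of matrix entries in two ways, with no Choi matrices and no auxiliary channel.
Over finite fields, we derive their lower bound and their characterization of tight projective $2$-designs from a single linear map, which is surjective for designs and injective for equiangular tight frames.
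\end{abstract}

\section{Introduction}

Write $[n]:=\{1,\ldots,n\}$, and let $\mathbb{F}$ be a field of characteristic other than $2$.
The projection $\Pi$ of $(\mathbb{F}^d)^{\otimes2}$ onto the symmetric tensors sends $x\otimes y$ to $\frac12(x\otimes y+y\otimes x)$, so its entries are
\[
\Pi_{(i,r),(j,s)}=\tfrac12(\delta_{ij}\delta_{rs}+\delta_{is}\delta_{rj}).
\]
A \textbf{weighted projective $2$-design} for $\mathbb{C}^d$ is a sequence $\{x_k\}_{k\in[n]}$ of unit vectors such that
\begin{equation}
\label{eq.design}
\sum_{k\in[n]}w_k\cdot x_kx_k^*\otimes x_kx_k^*=\frac{2}{d(d+1)}\cdot\Pi
\end{equation}
for some weights $w_k\geq0$.
The weights automatically sum to $1$, since $\tr\Pi=\binom{d+1}{2}$.
Such a design has at least $d^2$ vectors~\cite{Scott}, and it is \textbf{tight} when it has exactly $d^2$.
Zauner~\cite{Zauner} conjectured that tight designs exist for all $d$.

Pandey, Paulsen, Prakash, and Rahaman~\cite{PPPR} recast this existence problem in terms of a quantum channel $\mathfrak{Z}_d$: there is a tight design for $\mathbb{C}^d$ exactly when $\mathfrak{Z}_d$ has entanglement breaking rank $d^2$.
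Iverson, King, and Mixon~\cite{IKM} then proved that this rank always equals the least size of a weighted projective $2$-design.
Their proof develops Corollary~III.7 in~\cite{PPPR} and rests on three lemmas.
The first replaces the channel by its composition with transposition, the second converts rank-$1$ decompositions of a channel into separable decompositions of its Choi matrix, and the third computes the Choi matrix of the transposed channel.
An argument with antisymmetric tensors then finishes the proof.
The same paper characterizes tight projective $2$-designs over finite fields.
That proof takes several pages, treats different parameters separately, and uses three propositions from~\cite{GIJM}, among them a description of equality in Gerzon's bound.

This note gives shorter, self-contained proofs of both results at full strength.
Section~2 treats the main theorem.
None of the three lemmas is needed: two contractions of the equation defining a decomposition of $\mathfrak{Z}_d$ agree, and this forces equality in the Cauchy--Schwarz inequality.
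Section~3 treats finite fields, where working modulo scalar matrices removes nearly all of the case analysis and every result imported from~\cite{GIJM}.
Each section ends by relating its argument to earlier ones.
We do not revisit the explicit construction or the quaternionic results in~\cite{IKM}.

\section{The complex setting}

Consider the linear map on $\mathbb{C}^{d\times d}$ given by
\[
\mathfrak{Z}_d(X):=\frac{1}{d+1}\big(X+\tr X\cdot I_d\big).
\]
Its \textbf{entanglement breaking rank} $\ebr(\mathfrak{Z}_d)$ is the least number $n$ of rank-$1$ matrices $R_k$ with
\begin{equation}
\label{eq.kraus}
\sum_{k\in[n]}R_kXR_k^*=\mathfrak{Z}_d(X)
\qquad\text{for every }X\in\mathbb{C}^{d\times d}.
\end{equation}
The customary requirement $\sum_kR_k^*R_k=I_d$ follows from \eqref{eq.kraus}, since $\mathfrak{Z}_d$ preserves the trace.

\begin{theorem}[Theorem~4 in~\cite{IKM}]
\label{thm.main}
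For every $d$, the least number of vectors in a weighted projective $2$-design for $\mathbb{C}^d$ equals $\ebr(\mathfrak{Z}_d)$.
\end{theorem}

The only preparation is to write both conditions in coordinates.
We do this over a general field so that Section~3 can use it as well.

\begin{lemma}
\label{lem.entries}
For $A_k,B_k\in\mathbb{F}^{d\times d}$ and $\gamma\in\mathbb{F}$, the following are equivalent:
\begin{itemize}
\item[(a)]
$\sum_kA_kXB_k=\gamma(X+\tr X\cdot I_d)$ for every $X\in\mathbb{F}^{d\times d}$.
\item[(b)]
$\sum_k(A_k)_{ij}(B_k)_{rs}=\gamma(\delta_{ij}\delta_{rs}+\delta_{is}\delta_{rj})$ for all $i,j,r,s\in[d]$.
\item[(c)]
$\sum_kA_k\otimes B_k=2\gamma\cdot\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Equation (b) is entry $(i,s)$ of (a) at the basis matrix $X=e_je_r^\top$.
It is also entry $((i,r),(j,s))$ of (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
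For unit vectors $x_k$ and weights $w_k\geq0$, the equivalence (a)$\Leftrightarrow$(c) with $\gamma=\frac{1}{d+1}$ says that
\begin{equation}
\label{eq.dictionary}
\text{\eqref{eq.design} holds}
\quad\Longleftrightarrow\quad
\text{\eqref{eq.kraus} holds with }R_k=\sqrt{dw_k}\cdot x_kx_k^*.
\end{equation}
After zero weights are discarded, a design of size $n$ therefore gives $\ebr(\mathfrak{Z}_d)\leq n$.

Conversely, suppose \eqref{eq.kraus} holds with rank-$1$ matrices $R_k=x_ky_k^*$, scaled so that $\|x_k\|=1$.
Then (b) holds with $A_k=R_k$ and $B_k=R_k^*$, and its right-hand side is symmetric in $j$ and $s$.
Thus the choices $(j,s)=(i,r)$ and $(j,s)=(r,i)$ give the same value.
Summing over $i$ and $r$ yields $\sum_k|\tr R_k|^2=\sum_k\tr(R_kR_k^*)$, that is,
\begin{equation}
\label{eq.twotraces}
\sum_{k\in[n]}|y_k^*x_k|^2=\sum_{k\in[n]}\|y_k\|^2.
\end{equation}
By Cauchy--Schwarz, $|y_k^*x_k|\leq\|y_k\|$ for each $k$.
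Equality must hold every time, so $y_k$ is a multiple of $x_k$.
Multiplying $R_k$ by a unimodular scalar does not affect \eqref{eq.kraus}, and so we may take $R_k=\sqrt{dw_k}\cdot x_kx_k^*$ with $w_k>0$.
By \eqref{eq.dictionary}, $\{x_k\}_{k\in[n]}$ is a weighted projective $2$-design.
\end{proof}

The proof does not assume that either minimum is finite.
That they are is well known, and can be seen by the usual averaging over phases (cf.~\cite{RoyScott}).
Let $x$ range over the $3^d$ vectors whose entries are cube roots of unity divided by $\sqrt d$.
The average of $x_ix_r\overline{x}_j\overline{x}_s$ is $d^{-2}$ if $\{i,r\}=\{j,s\}$ as multisets, and $0$ otherwise.
Hence \eqref{eq.design} holds if these vectors share weight $\frac{d}{d+1}$ equally and each standard basis vector receives weight $\frac{1}{d(d+1)}$.

The ingredients of our proof have precedents.
The equivalence \eqref{eq.dictionary} is Scott's description of tight rank-$1$ measurements~\cite{Scott}; see also Lemma~1 in~\cite{AFZ} and Theorem~1 in~\cite{GA}.
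For $n=d^2$, the proof of Theorem~III.2 in~\cite{PPPR} also ends with equality in Cauchy--Schwarz, but it gets there by comparing coefficients in the basis $\{x_kx_k^*\}_{k\in[n]}$, which is not possible when $n>d^2$.
Graydon and Appleby~\cite{GA} compare the same two traces for the reverse purpose, namely to show that certain positive operators have rank~$1$.
One may read \eqref{eq.twotraces} as equality in the bound $1/d$ on the singlet fraction of a separable state~\cite{HH}, and Kopel~\cite{Kopel} analyzes equality in a related norm bound for entanglement breaking channels.
Finally, $\|y_k\|^2-|y_k^*x_k|^2$ is twice the squared norm of the antisymmetric part of $x_k\otimes y_k$, so the underlying positivity is the same as in~\cite{IKM}.
The simplification is that the scalar equation \eqref{eq.twotraces} suffices and can be read directly from $\mathfrak{Z}_d$.

\section{The finite field setting}

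Let $q$ be a power of an odd prime $p$, and take $\mathbb{F}:=\mathbb{F}_{q^2}$ with conjugation $\overline{z}:=z^q$ and Hermitian form $\langle x,y\rangle:=x^*y$.
We follow the terminology of~\cite{GIJM,IKM}, in which all parameters $a,b,c,c_1,c_2$ belong to $\mathbb{F}_q$.
A \textbf{$c$-tight frame} for a nondegenerate subspace $V$ is a sequence $\{x_k\}_{k\in[n]}$ that spans $V$ and satisfies $\sum_k\langle x_k,y\rangle x_k=cy$ for all $y\in V$.
The symmetric tensors form a nondegenerate subspace, being the range of $\Pi=\Pi^*=\Pi^2$.

\begin{definition}
\label{def.finite}
Let $\{x_k\}_{k\in[n]}$ be a $c_1$-tight frame for $\mathbb{F}^d$ with $\langle x_k,x_k\rangle=a$ for all $k$.
It is
\begin{itemize}
\item[(i)]
an $(a,b,c_1)$-\textbf{equiangular tight frame (ETF)} if $\langle x_k,x_\ell\rangle\langle x_\ell,x_k\rangle=b$ whenever $k\neq\ell$;
\item[(ii)]
an $(a,c_1,c_2)$-\textbf{projective $2$-design} if $\{x_k^{\otimes2}\}_{k\in[n]}$ is a $c_2$-tight frame for the symmetric tensors.
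\end{itemize}
\end{definition}

\begin{theorem}[Theorem~16 in~\cite{IKM}]
\label{thm.bound}
Every projective $2$-design for $\mathbb{F}^d$ has at least $d^2$ vectors.
\end{theorem}

\begin{theorem}[Theorem~18 in~\cite{IKM}]
\label{thm.tight}
If $\{x_k\}_{k\in[n]}$ in $\mathbb{F}^d$ has two of the following properties, then it has all three:
\begin{itemize}
\item[(a)]
It is a projective $2$-design.
\item[(b)]
$n=d^2$.
\item[(c)]
It is an $(a,b,c_1)$-ETF for some parameters with $a^2\neq b$, where $a^2-b=bc_1/a$ if $a\neq0$, and $d\equiv-1\bmod p$ if $a=0$.
\end{itemize}
In that event, the design has parameters $(a,c_1,2(a^2-b))$.
\end{theorem}

Any two of these properties include (a) or (c), so in both theorems we have a frame as in Definition~\ref{def.finite}.
The matrices $P_k:=x_kx_k^*$ then satisfy
\[
\tr P_k=a,
\qquad
\sum_{k\in[n]}P_k=c_1I_d,
\qquad
\tr(P_kP_\ell)=\langle x_k,x_\ell\rangle\langle x_\ell,x_k\rangle.
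\]
Put $\gamma:=c_2/2$.
Since each $x_k^{\otimes2}$ is symmetric, the tight frame identity in Definition~\ref{def.finite}(ii) reads $\sum_kP_k\otimes P_k=2\gamma\Pi$, and when $\gamma\neq0$ it implies the spanning condition.
Also, $P_kXP_k=\tr(P_kX)P_k$.
So for $\gamma\neq0$, Lemma~\ref{lem.entries} shows that our frame is an $(a,c_1,2\gamma)$-projective $2$-design if and only if
\begin{equation}
\label{eq.reconstruct}
\sum_{k\in[n]}\tr(P_kX)P_k=\gamma(X+\tr X\cdot I_d)
\qquad\text{for every }X\in\mathbb{F}^{d\times d}.
\end{equation}

The idea is to read \eqref{eq.reconstruct} modulo scalar matrices.
With $\mathbf{1}$ denoting the all-ones vector, the identity $\sum_kP_k=c_1I_d$ ensures that
\[
L\colon\mathbb{F}^n/\mathbb{F}\mathbf{1}\to\mathbb{F}^{d\times d}/\mathbb{F}I_d,
\qquad
v\mapsto\sum_{k\in[n]}v_kP_k
\]
is a well-defined linear map.
Its domain has dimension $n-1$, and its codomain has dimension $d^2-1$.

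\begin{lemma}
\label{lem.L}
The map $L$ is surjective for a projective $2$-design with $c_2\neq0$, and it is injective for an ETF with $a^2\neq b$.
\end{lemma}

\begin{proof}
For the design, \eqref{eq.reconstruct} puts the class of $\gamma X$ in the range of $L$ for every $X$.
For the ETF, suppose $\sum_kv_kP_k=tI_d$.
Multiplying by $P_\ell$ and taking the trace gives $(a^2-b)v_\ell+b\sum_kv_k=ta$, so $v_\ell$ does not depend on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bound}]
If $c_2\neq0$, then $L$ is surjective, and so $n\geq d^2$.
If $c_2=0$, then the matrix $Y$ with columns $x_k^{\otimes2}$ has rank $\binom{d+1}{2}$ and satisfies $YY^*=0$.
Rank--nullity then gives $n\geq\operatorname{rank}Y+\operatorname{rank}Y^*=d^2+d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tight}]
(a)$\wedge$(c)$\Rightarrow$(b).
Theorem~\ref{thm.bound} gives $n\geq d^2$, and the injectivity of $L$ gives $n\leq d^2$.

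(a)$\wedge$(b)$\Rightarrow$(c).
Since $n<d^2+d$, the previous proof shows that $\gamma=c_2/2\neq0$.
Then $L$ is surjective, and hence injective by (b).
At $X=P_\ell$, equation \eqref{eq.reconstruct} becomes
\[
\sum_{k\in[n]}\big(\tr(P_kP_\ell)-\gamma\delta_{k\ell}\big)P_k=\gamma aI_d.
\]
By injectivity, every coefficient on the left equals the one with $k=\ell$, which is $b:=a^2-\gamma$.
We therefore have an $(a,b,c_1)$-ETF with $a^2-b=\gamma\neq0$.
For such an ETF, the instances $X=P_\ell$ and $X=I_d$ of \eqref{eq.reconstruct} are respectively equivalent to
\begin{equation}
\label{eq.scalars}
bc_1=\gamma a
\qquad\text{and}\qquad
ac_1=\gamma(d+1).
\end{equation}
The first gives $a^2-b=bc_1/a$ if $a\neq0$, and the second gives $d\equiv-1\bmod p$ if $a=0$.

(b)$\wedge$(c)$\Rightarrow$(a).
Put $\gamma:=a^2-b\neq0$.
Now $L$ is injective, and hence surjective by (b), so the matrices $P_\ell$ together with $I_d$ span $\mathbb{F}^{d\times d}$.
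To prove \eqref{eq.reconstruct}, it is thus enough to check \eqref{eq.scalars}.
If $a=0$, then $d=-1$ in $\mathbb{F}$, and the trace of $\sum_kP_k=c_1I_d$ gives $c_1=0$, so both equations hold.
If $a\neq0$, then the first equation is assumed.
It implies \eqref{eq.reconstruct} at $X=P_\ell$, whose trace is $a^2c_1=\gamma a(d+1)$, and dividing by $a$ gives the second.
Hence the frame is an $(a,c_1,2\gamma)$-projective $2$-design, which also proves the last assertion of the theorem.
\end{proof}

Identity \eqref{eq.reconstruct} is Lemma~17 in~\cite{IKM}, and evaluating it at $P_\ell$ and $I_d$ is part of the proof given there.
The injectivity argument is the classical one behind Gerzon's bound, and the rank count for $c_2=0$ reproves Corollary~3.8 in~\cite{GIJM} in the case we need.
What shortens the proof is the pair of quotients.
Over $\mathbb{C}$, it is standard to replace $P_k$ by its traceless part $P_k-\frac1dI_d$; see~\cite{CHS,Scott}.
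That step is unavailable when $p$ divides $d$, whereas the quotient by $\mathbb{F}I_d$ always exists.
Moreover, the matrices $P_k$ of a tight design form a basis when $c_1\neq0$ but satisfy one linear relation when $c_1=0$, and~\cite{IKM} treats these two possibilities separately throughout.
In both of them, $L$ is an isomorphism.

\end{document}
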